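\documentclass[12pt,twoside]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\hhat}{\hat{h}}
\newcommand{\Khat}{\hat{K}}
\newcommand{\Dbar}{\overline{D}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PGL}{PGL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title[Height zero and interpolation]
{Interpolation and points of height zero for polynomials over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37P30. Secondary: 11G50, 37P05}
\keywords{canonical height, preperiodic point, Lagrange interpolation}

\begin{document}

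\begin{abstract}
Let $\phi$ be a polynomial of degree at least two over a one-variable
function field $K$. Benedetto proved that, unless $\phi$ is affinely
conjugate over $K$ to a polynomial with constant coefficients, its
$K$-rational points of canonical height zero are preperiodic. We give a
short proof of this theorem, for an arbitrary constant field, which takes
place entirely in $K$. Its tools are the ultrametric inequality, the
pigeonhole principle, and Lagrange's interpolation formula.
\end{abstract}

\maketitle

Fix a field $K$, an algebraic closure $\Khat$, and a polynomial
$\phi\in K[z]$ of degree $d\geq 2$. We write $\phi^n$ for the $n$-fold
composite of $\phi$ with itself, and we call $x\in\PP^1(\Khat)$
\emph{preperiodic} if the sequence $x,\phi(x),\phi^2(x),\ldots$ takes only
finitely many values. When $K$ is a number field or a function field, the
\emph{canonical height} $\hhat_\phi$ of Call and Silverman \cite{CS}
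measures how fast the heights of these values grow, and it vanishes at
preperiodic points.

Over a global field it vanishes nowhere else, since a set of rational
points of bounded height is finite. That reasoning breaks down over a
function field with infinitely many constants, and so can its conclusion.
Over $\QQ(T)$, the orbit $0,1,2,5,26,\ldots$ of the polynomial $z^2+1$ is
infinite, although each of its terms has height zero. Changing coordinates
produces further examples. Benedetto \cite{Ben05} showed that these are the
only polynomials for which the conclusion fails.

\begin{thmA}[Benedetto]
Let $K$ be a finite extension of $\FF(T)$, where $\FF$ is any field, and let
$\phi\in K[z]$ have degree $d\geq 2$. Assume that no conjugate
$\gamma^{-1}\circ\phi\circ\gamma$, with $\gamma(z)=az+b$,
$a\in K^{\times}$ and $b\in K$, has all its coefficients in the constant
field of $K$. Then the points $x\in\PP^1(K)$ with $\hhat_\phi(x)=0$ are
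finite in number, and they are exactly the preperiodic points of $\phi$ in
$\PP^1(K)$.
\end{thmA}

The map $\phi$ is called \emph{isotrivial} if, for some finite extension
$L/K$, it is conjugate under $\PGL(2,L)$ to a map defined over the constant
field of $L$. Theorem~A covers some isotrivial maps, such as $Tz^4$ over
$\QQ(T)$. If all isotrivial maps are excluded, the point $x$ need not be
$K$-rational.

\begin{thmB}[Benedetto]
With $K$ as in Theorem~A, let $\phi\in K[z]$ be a non-isotrivial polynomial
of degree at least two. Then the zeros of $\hhat_\phi$ in $\PP^1(\Khat)$ are
exactly the preperiodic points of $\phi$.
\end{thmB}

The proof in \cite{Ben05} works with the filled Julia set of $\phi$ in a
complete, algebraically closed field $\CC_v$ at each place $v$. Two lemmas
from \cite{Ben07} describe the smallest disk containing that set, relate its
radius to potentially good reduction, and decompose its preimage. A third
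lemma uses second preimages to cover the set by $d^2$ small open disks at
each bad place. The case in which no place is bad needs its own argument.

Later proofs reach further, using more machinery. Baker \cite{Bak} extended
Theorem~B to rational functions, and proved finiteness for $K$-rational
points of sufficiently small height, by potential theory on the Berkovich
line. Chatzidakis and Hrushovski \cite{CH} approached the problem through
the model theory of difference fields. In characteristic zero, DeMarco
\cite{DeM} and Gauthier and Vigny \cite{GV} gave proofs based on complex
dynamics. The papers \cite{CH,GV} also treat higher dimensions. We do not
recover these extensions.

Our purpose is to prove Theorems~A and~B by applying Lagrange's formula
twice, with points of height zero as the nodes. The first application shows
that, at each place, these points lie in at most $d$ closed disks of a radius
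fixed by the leading coefficient of $\phi$. If there are infinitely many
points, then many of them share a disk at every place, and an affine change
of coordinates turns those into constants. The second application shows
that in the new coordinate $\phi$ has constant coefficients. No completions,
filled Julia sets, local canonical heights or reduction theory are needed,
and there is no division into cases.

Several ingredients come from earlier work. Sorting rational points by the
disks that contain them is the method of Call and Goldstine \cite{CG} for
quadratic polynomials over $\QQ$, and of \cite{Ben05}; see also \cite{Ing}.
The radius of our disks and the device of moving two points to $0$ and $1$
are taken from \cite{Ben05}. The estimate in Lemma~\ref{lem:cover} has a
counterpart in the proof of Lemma~4.3 of that paper, where it is applied to
preimages in $\CC_v$. What appears to be new is the use of interpolation on
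the invariant set itself, together with the observation that closed disks
suffice.

Sections~\ref{sect:back} and~\ref{sect:heights} state the standard facts we
use about function fields and heights. Section~\ref{sect:lem} contains two
lemmas, and Section~\ref{sect:pfs} the proofs of the theorems.

\section{Background on Function Fields}
\label{sect:back}

\subsection{Places and constants}
Let $K$ be a finite extension of $\FF(T)$. Its \emph{constant field}
$\FF_K$ is the algebraic closure of $\FF$ in $K$. Let $M_K$ be the set of
places of $K$ that are trivial on $\FF$. For $v\in M_K$, let $\deg v$ be the
degree over $\FF$ of the residue field, and put
$|x|_v=e^{-(\deg v)\ord_v(x)}$. This absolute value is discrete and
non-archimedean. We need two facts, for which see Chapter~5 of \cite{Ros}.
\begin{enumerate}
\item[(F1)] If $x\in K^\times$, then $|x|_v=1$ for all but finitely many
$v\in M_K$.
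\item[(F2)] If $x\in K$ and $|x|_v\leq 1$ for all $v\in M_K$, then
$x\in\FF_K$. Conversely, if $x\in\FF_K^\times$, then $|x|_v=1$ for all
$v\in M_K$.
\end{enumerate}

\subsection{Disks}
In a field with a non-archimedean absolute value $|\cdot|$, the closed disk
of radius $\rho>0$ about $a$ is $\Dbar(a,\rho)=\{x:|x-a|\leq\rho\}$. The
ultrametric inequality makes $|x-y|\leq\rho$ an equivalence relation. The
closed disks of radius $\rho$ are its classes, so they partition the field.

\section{Canonical Heights}
\label{sect:heights}

The height on $\PP^1(K)$ is given by $h(\infty)=0$ and
\[
h(x)=\sum_{v\in M_K}\log\max\{1,|x|_v\}\qquad (x\in K).
\]
It extends to $\PP^1(\Khat)$: over a finite extension $L/K$, one forms the
same sum over $M_L$ and divides by $[L:K]$. The canonical height is
$\hhat_\phi(x)=\lim_{n\to\infty} d^{-n}h(\phi^n(x))$. Replacing $K$ by $L$
multiplies it by $[L:K]$ and so does not change its zeros. By \cite{CS},
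there is a constant $C$ such that
\begin{equation}
\label{eq:canht}
\hhat_\phi(\phi(x))=d\,\hhat_\phi(x)
\qquad\text{and}\qquad
|\hhat_\phi(x)-h(x)|\leq C
\end{equation}
for all $x\in\PP^1(\Khat)$. The first identity forces $\hhat_\phi(x)=0$ when
$x$ is preperiodic.

Put
\[
\calZ=\{x\in K:\hhat_\phi(x)=0\}.
\]
By \eqref{eq:canht}, \emph{the set $\calZ$ satisfies
$\phi(\calZ)\subseteq\calZ$ and is bounded at every place}; indeed
$|x|_v\leq e^{h(x)}\leq e^C$ for $x\in\calZ$. We will use nothing else about
it.

\section{Two Lemmas}
\label{sect:lem}

In both lemmas, $f(z)=b_dz^d+\cdots+b_0$ is a polynomial of degree $d\geq 2$
over a field with a non-archimedean absolute value $|\cdot|$. The first is
the familiar estimate for escape to infinity.

\begin{lemma}
\label{lem:escape}
Suppose that $|b_d|=1$ and that $|b_i|\leq 1$ for $1\leq i\leq d-1$. If
$|x|>1$ and $|x|\geq|b_0|$, then the orbit of $x$ under $f$ is unbounded.
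\end{lemma}

\begin{proof}
The leading term of $f(x)$ has absolute value $|x|^d$, and every other term
has absolute value at most $|x|^{d-1}$. So $|f(x)|=|x|^d$, and by induction
$|f^n(x)|=|x|^{d^n}$.
\end{proof}

\begin{lemma}
\label{lem:cover}
Suppose that $|\cdot|$ is discrete, and put $\rho=|b_d|^{-1/(d-1)}$. A
bounded set $X$ with $f(X)\subseteq X$ meets at most $d$ closed disks of
radius $\rho$.
\end{lemma}

\begin{proof}
Suppose that $X$ meets more than $d$ of them. Since $X$ is bounded and
$|\cdot|$ is discrete, there are $x_0,x_1\in X$ whose distance
$r=|x_0-x_1|$ is maximal. Then $r>\rho$, so we can choose
$x_2,\ldots,x_d\in X$ such that $x_0,\ldots,x_d$ lie in $d+1$ different
disks of radius $\rho$. Interpolating $f(z)-f(x_0)$ at these points and
comparing coefficients of $z^d$ gives
\[
b_d=\sum_{i=0}^d\frac{f(x_i)-f(x_0)}{\prod_{j\neq i}(x_i-x_j)}.
\]
Each numerator has absolute value at most $r$, because $f(X)\subseteq X$. In
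each denominator, all $d$ factors have absolute value greater than $\rho$,
and one has absolute value at least $r$, because
$\max\{|x_i-x_0|,|x_i-x_1|\}\geq r$. As $d\geq 2$, each denominator therefore
has absolute value greater than $r\rho^{d-1}$. Hence
$|b_d|<\rho^{1-d}=|b_d|$, which is absurd.
\end{proof}

\section{Proofs}
\label{sect:pfs}

\begin{proof}[Proof of Theorem~A]
Preperiodic points have canonical height zero, the point $\infty$ is fixed,
and $\calZ$ contains the orbit of each of its points. So we need only show
that $\calZ$ is finite.

Write $\phi(z)=a_dz^d+\cdots+a_0$ and $\rho_v=|a_d|_v^{-1/(d-1)}$. By (F1),
there is a finite set $S\subseteq M_K$ outside which $|a_d|_v=1$ and
$|a_i|_v\leq 1$ for all $i$. For $v\notin S$, we have $\rho_v=1$, and
Lemma~\ref{lem:escape} gives $\calZ\subseteq\Dbar(0,1)$. For $v\in S$,
Lemma~\ref{lem:cover} shows that $\calZ$ meets at most $d$ closed disks of
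radius $\rho_v$. Thus $\calZ$ is a union of at most $d^{\#S}$ sets $Y$, each
satisfying
\begin{equation}
\label{eq:close}
|x-y|_v\leq\rho_v\qquad\text{for all }x,y\in Y\text{ and all }v\in M_K.
\end{equation}
We will show that each such $Y$ has at most $d^2$ elements.

Suppose that $\#Y>d^2$. Choose distinct $y_0,y_1\in Y$, let $c=y_1-y_0$ and
$\gamma(z)=cz+y_0$, and write
\[
\psi(z)=\gamma^{-1}\circ\phi\circ\gamma(z)=b_dz^d+\cdots+b_0.
\]
The set $X=\gamma^{-1}(\calZ)$ contains $0$, is bounded at every place, and
satisfies $\psi(X)\subseteq X$. Since $b_d=a_dc^{d-1}$, inequality
\eqref{eq:close} gives $|b_d|_v\leq 1$ for all $v$. By (F2), it follows that
$|b_d|_v=1$, that is, $|c|_v=\rho_v$, for all $v$. Now \eqref{eq:close} gives
$|(y-y_0)/c|_v\leq 1$ for all $y\in Y$ and all $v$, so
$\gamma^{-1}(Y)\subseteq\FF_K$ by (F2).

Fix $v\in M_K$. By Lemma~\ref{lem:cover} applied to $\psi$, the set $X$ meets
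at most $d$ closed disks of radius $1$. Since $\#Y>d^2$, there are $d+1$
distinct constants $t_0,\ldots,t_d\in\gamma^{-1}(Y)$ that $\psi$ sends into
the same one of these disks. In Lagrange's formula
\[
\psi(z)-\psi(t_0)=\sum_{i=0}^d\bigl(\psi(t_i)-\psi(t_0)\bigr)
\prod_{j\neq i}\frac{z-t_j}{t_i-t_j},
\]
we have $|\psi(t_i)-\psi(t_0)|_v\leq 1$, and the products have coefficients
in $\FF_K$. Hence $|b_i|_v\leq 1$ for $1\leq i\leq d$. We also have
$|b_0|_v\leq 1$, since otherwise the point $b_0=\psi(0)\in X$ would have
unbounded orbit by Lemma~\ref{lem:escape}.

As $v$ was arbitrary, (F2) shows that $\psi\in\FF_K[z]$. This contradicts the
hypothesis on $\phi$.
\end{proof}

\begin{remark}
The proof gives $\#\calZ\leq d^{\#S+2}$. Here $\#S$ may be replaced by the
number $s$ of places at which $\phi$ does not have potentially good
reduction. Indeed, at any other place, some affine map $\alpha z+\beta$ over
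$\CC_v$ conjugates $\phi$ to a polynomial with integral coefficients and unit
leading coefficient. Then $|\alpha|_v=\rho_v$, and Lemma~\ref{lem:escape}
puts $\calZ$ in a single disk of radius $\rho_v$. So $\phi$ has at most
$1+d^{s+2}$ preperiodic points in $\PP^1(K)$. For $s\geq 3$, this is smaller
than the bound $1+d^{2s}$ that comes from the proof in \cite{Ben05}. For
large $s$, it is weaker than the bound $O(s\log s)$ noted in Remark~5.2 of
that paper, which rests on the longer argument of \cite{Ben07}.
\end{remark}

The passage to algebraic points is the same as in \cite{Ben05}.

\begin{proof}[Proof of Theorem~B]
Given $x\in\PP^1(\Khat)$, choose a finite extension $L/K$ with
$x\in\PP^1(L)$. Then $L$ is finite over $\FF(T)$, and the non-isotrivial map
$\phi$ satisfies the hypothesis of Theorem~A over $L$. The vanishing of
$\hhat_\phi(x)$ does not depend on whether $K$ or $L$ is taken as the ground
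field, so it is equivalent to $x$ being preperiodic.
\end{proof}

\end{document}
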